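\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage[T1]{fontenc}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cthm}{Theorem}
\newtheorem{ccor}[cthm]{Corollary}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\opn}{\operatorname}
\newcommand{\mrm}[1]{\mathrm{#1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\renewcommand{\a}{\mathfrak{a}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\amp}{\operatorname{amp}}
\newcommand{\cmd}{\operatorname{cmd}}
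\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\RHom}{\mathrm{R}\operatorname{Hom}}

\numberwithin{equation}{section}

\begin{document}

\title{Macaulayfication of derived schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By work of Kawasaki and \v{C}esnavi\v{c}ius, a quasi-excellent noetherian scheme becomes Cohen-Macaulay after a projective birational modification.
We prove this for derived schemes with bounded cohomology, in all characteristics.
The modification is an isomorphism over the locus where the derived scheme is already Cohen-Macaulay with constant amplitude,
although the underlying ordinary scheme need not be Cohen-Macaulay there.
It follows that Cohen-Macaulay derived schemes of constant amplitude have Cohen-Macaulay compactifications,
and that proper ones over a number field have integral models with Cohen-Macaulay homotopy fibers.
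We also determine which rings arise as $\mrm{H}^0$ of a Cohen-Macaulay DG-ring with constant amplitude.
\end{abstract}

\setcounter{section}{-1}

\maketitle

\section{Introduction}

A Macaulayfication of a noetherian scheme $X$ is a proper birational morphism $X' \to X$ whose source is Cohen-Macaulay.
Faltings \cite{Fa} proposed this notion as a weak form of resolution of singularities,
and Kawasaki \cite{Ka1} constructed Macaulayfications for a wide class of schemes.
The general statement is due to \v{C}esnavi\v{c}ius \cite[Theorem 1.6]{Ce}:\\
(*) A CM-quasi-excellent noetherian scheme has a projective Macaulayfication which is an isomorphism over its Cohen-Macaulay locus.

The class of CM-quasi-excellent schemes contains all quasi-excellent schemes,
in particular all schemes of finite type over a field or over $\mathbb{Z}$.

In this paper we establish (*) in derived algebraic geometry.
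The Cohen-Macaulay property of commutative DG-rings was introduced by Shaul \cite{ShCM}.
He showed that Koszul complexes over Cohen-Macaulay rings have this property \cite{ShK},
and that a derived scheme with bounded cohomology and a dualizing complex has it on a dense open set \cite{ShO}.
The Gorenstein locus, on the other hand, may be empty \cite{ShO}, and then no birational modification is Gorenstein.
Thus, among the usual conditions on singularities,
the Cohen-Macaulay condition is the one that can be asked of a modification of an arbitrary bounded derived scheme.
We show that it can always be achieved.
Below, $X_{\cl}$ denotes the ordinary scheme underlying $X$.

\begin{cthm}\label{cthm:main}
Let $X$ be a noetherian derived scheme with bounded cohomology, such that $X_{\cl}$ is CM-quasi-excellent.
Let $U$ be the set of points at which the local DG-ring of $X$ is Cohen-Macaulay with constant amplitude.
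Then $U$ is open and dense, and there is a projective morphism $\pi:X' \to X$ of noetherian derived schemes with bounded cohomology such that:
\begin{enumerate}
\item $X'$ is Cohen-Macaulay, and its amplitude is locally constant;
\item $\pi$ is an isomorphism over $U$, and $\pi^{-1}(U)$ is dense in $X'$.
\end{enumerate}
\end{cthm}

If $X$ is an ordinary scheme, then so is $X'$, and the statement is (*).
If $X$ is irreducible, then $U$ is the full Cohen-Macaulay locus.
In general, a derived scheme can also be Cohen-Macaulay at a point where components of different amplitudes meet.
We do not prove that such points can be left unmodified; see Remark \ref{rem:limits}.

To see why Theorem \ref{cthm:main} does not follow by applying (*) to $X_{\cl}$ and to the cohomology sheaves of $X$,
consider the Koszul complex
\[
B = K(k[x,y,z,w];xz,xw,yz,yw)
\]
over a field $k$.
It is Cohen-Macaulay with constant amplitude $2$,
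but $\mrm{H}^0(B)$ is the ring of two planes which meet in a point, and this ring is not Cohen-Macaulay.
The local cohomology of $\mrm{H}^0(B)$ in low degree is canceled by that of the negative cohomology of $B$.
Such points may fill out a large subset of $U$, which we are not allowed to blow up.
The cancellation then has to persist at the boundary points of this subset in $X'$.

Our solution is to avoid the individual cohomology sheaves altogether.
We perform a tower of derived blow-ups, each along two sections of line bundles.
We then discard the cohomology below degree $-a$, where $a$ is the amplitude of $U$, together with the torsion in degree $-a$.
Over a complete local base, this operation turns out to compute the strict transform of one syzygy module on an ambient complete intersection.
Kawasaki's local theorem, which we use as a black box, applies to that module.
The noetherian induction, and the idea of starting Kawasaki's sequence with a power of the boundary equation,
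are taken from \cite[\S 1.13]{Ce}.
The derived blow-ups are a special case of those of Khan and Rydh \cite{KR}.
For a recent refinement of Macaulayfication for ordinary schemes in another direction, see \cite{MB}.

Since $U$ is preserved, we obtain derived versions of \cite[Corollaries 1.11 and 1.8]{Ce}.

\begin{ccor}\label{ccor:comp}
Let $U$ be a Cohen-Macaulay derived scheme with constant amplitude $a$.
\begin{enumerate}
\item If $U$ is separated and of finite type over a CM-quasi-excellent noetherian scheme $S$,
then it is a dense open subscheme of a proper derived $S$-scheme which is Cohen-Macaulay with constant amplitude $a$.
\item If $U$ is proper over the fraction field of a Dedekind domain $R$,
then it has a proper model over $R$ whose total space and homotopy fibers are all Cohen-Macaulay with constant amplitude $a$.
\end{enumerate}
\end{ccor}

In \cite{ShK}, the dimension theory of a ring $A$ is studied through a Cohen-Macaulay DG-ring $B$ with $\mrm{H}^0(B) = A$,
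and such a $B$ is constructed when $A$ is a quotient of a Cohen-Macaulay ring.
Our last result gives the exact range of this method in the case of constant amplitude.

\begin{cthm}\label{cthm:rings}
A noetherian ring is isomorphic to $\mrm{H}^0(B)$ for some Cohen-Macaulay DG-ring $B$ with constant amplitude
if and only if it is a locally equidimensional quotient of a Cohen-Macaulay ring.
\end{cthm}

Section \ref{sec:pre} fixes conventions and states Kawasaki's theorem.
In Section \ref{sec:defect} we express the Cohen-Macaulay condition through an upper semicontinuous function.
Section \ref{sec:con} contains the constructions with derived schemes that we need.
The heart of the proof is Section \ref{sec:local}, which treats projective derived schemes over a regular local ring.
Theorem \ref{cthm:main} is deduced in Section \ref{sec:global}, and the applications are in Section \ref{sec:app}.

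\section{Preliminaries}\label{sec:pre}

\subsection{Derived schemes}
Derived schemes are built from simplicial commutative rings, as in \cite{Lu,TV}.
We use cohomological grading.
The normalized chains of a simplicial commutative ring form a commutative non-positive DG-ring with the same derived category,
so the notions of \cite{ShCM,ShK} apply to it.
Over $\mathbb{Q}$, the two kinds of derived rings are equivalent.

A derived scheme $X$ is noetherian if $X_{\cl}$ is noetherian and the sheaves $\mrm{H}^i(\OO_X)$ are coherent.
From now on, all derived schemes and DG-rings are noetherian and have bounded cohomology.
The word \emph{scheme} alone means an ordinary scheme, and fiber products are derived.
Topological terms, as well as the terms finite type, separated, proper, closed immersion and ample, refer to the underlying schemes.
Projective means proper with a relatively ample line bundle.
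For a section $g$ of a line bundle on $X$, we write $X_g$ for the open set where $g$ is invertible.
A map $B \to B'$ is flat if $\mrm{H}^0(B')$ is flat over $\mrm{H}^0(B)$ and
$\mrm{H}^i(B') \cong \mrm{H}^i(B)\otimes_{\mrm{H}^0(B)} \mrm{H}^0(B')$ for all $i$.
The derived completion $B \to \widehat{B}$ of a local $B$ is flat, and $\mrm{H}^0(\widehat{B})$ is the completion of $\mrm{H}^0(B)$.

We use standard deformation theory \cite{Lu,TV}.
Let $X_{\le n}$ be the derived scheme with structure sheaf $\tau^{\ge -n}\OO_X$.
Then $X_{\le n+1}$ is a square-zero extension of $X_{\le n}$, classified by a map
\[
\mathbb{L}_{X_{\le n}} \to \mrm{H}^{-n-1}(\OO_X)[n+2].
\]
The same holds over a base, with the relative cotangent complex.
The cotangent complex of a finite type morphism is bounded above and has coherent cohomology.

\subsection{Depth}
Let $(B,\m)$ be a local DG-ring with residue field $k$, and let $M \ne 0$ be a DG-module with bounded finitely generated cohomology.
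Put $\depth(M) = \inf \RHom_B(k,M)$.
We have $\depth(M) \ge \inf(M)$, with equality exactly when $\m$ is associated to $\mrm{H}^{\inf(M)}(M)$.
Elements of $\m$ act as zero on $\RHom_B(k,M)$, so for $x_1,\dots,x_n \in \m$,
\begin{equation}\label{eqn:kos}
\depth K(M;x_1,\dots,x_n) = \depth(M) - n.
\end{equation}
If the $x_i$ generate $\m$, the left side equals $\inf K(M;x_1,\dots,x_n)$.
Hence depth is unchanged by restriction along a local map which is surjective on $\mrm{H}^0$.

By \cite[Proposition 3.2]{ShK}, $B$ is local-Cohen-Macaulay if and only if $\depth(B) + \amp(B) = \dim \mrm{H}^0(B)$.
A DG-ring or a derived scheme is Cohen-Macaulay if all its local DG-rings are local-Cohen-Macaulay.
It has constant amplitude $a$ if they all have amplitude $a$.

\subsection{CM-quasi-excellence}
Following \cite[Definition 1.2]{Ce}, a noetherian scheme is CM-quasi-excellent if its local rings have Cohen-Macaulay formal fibers,
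and every integral closed subscheme has a nonempty Cohen-Macaulay open subscheme.
This property is inherited by schemes of finite type \cite[Remark 1.5]{Ce}.

\subsection{Kawasaki's theorem}
The next result is due to Kawasaki \cite{Ka1}. We state it in the form of \cite[Definition 3.1 and Theorem 3.14]{Ce}.

\begin{thm}\label{thm:Kaw}
Let $(R,\m)$ be a noetherian local ring, and let $M$ be a finitely generated $R$-module with support $\Spec(R)$.
Let $x_1,\dots,x_r \in \m$, and put $M_i = M/(x_1,\dots,x_i)M$.
Assume that $M_r$ is Cohen-Macaulay, and that for $0 \le i < r$,
\[
\dim(M_{i+1}) < \dim(M_i), \qquad x_{i+1} \in \prod_{l < \dim(M_i)} \opn{Ann}_R \mrm{H}^l_{\m}(M_i).
\]
Then the strict transform of $M$ on the blow-up of $\prod_{i=1}^r (x_1,\dots,x_i)$ is a Cohen-Macaulay sheaf.
\end{thm}

\section{The Cohen-Macaulay defect}\label{sec:defect}

Here we replace the Cohen-Macaulay condition by a numerical one, which is easier to follow through a modification.

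\begin{dfn}
The defect of a local DG-ring $B$ is
\[
\cmd(B) = \dim \mrm{H}^0(B) - \depth(B).
\]
For a derived scheme $X$, we write $\cmd_X(x) = \cmd(\OO_{X,x})$.
\end{dfn}

Thus $B$ is local-Cohen-Macaulay if and only if $\cmd(B) = \amp(B)$.

\begin{lem}\label{lem:cmd}
Let $B$ be a DG-ring, let $A = \mrm{H}^0(B)$, and let $\p \subseteq \q$ be primes of $A$.
\begin{enumerate}
\item We have $\depth(B_{\q}) \le \depth(B_{\p}) + \dim(A_{\q}/\p A_{\q})$. In particular, $\cmd(B_{\p}) \le \cmd(B_{\q})$.
\item We have $\amp(B_{\p}) \le \cmd(B_{\p})$, with equality if $\p$ is minimal.
\item $B$ is Cohen-Macaulay with constant amplitude $a$ if and only if $\cmd(B_{\p}) = a$ for all $\p$.
In that case, $A$ is locally equidimensional.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The complex $N = \RHom_B(A,B)$ is bounded below with finitely generated cohomology,
and by adjunction $\depth(B_{\p}) = \depth_{A_{\p}}(N_{\p})$ for every $\p$.
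The first inequality is therefore Bass's lemma \cite[Lemma 3.1]{Ba} for $N$; see \cite[Section 3]{ShK} for the case of complexes.
The second follows, because $\dim(A_{\p}) + \dim(A_{\q}/\p A_{\q}) \le \dim(A_{\q})$.

(2) Choose an associated prime $\p' \subseteq \p$ of the lowest cohomology module of $B_{\p}$.
Then $\depth(B_{\p'}) = -\amp(B_{\p})$, so
\[
\cmd(B_{\p}) \ge \cmd(B_{\p'}) = \dim(A_{\p'}) + \amp(B_{\p}).
\]
If $\p$ is minimal, then $\p' = \p$ and $\dim(A_{\p}) = 0$.

(3) One direction holds by definition.
Assume that the defect is always $a$, and let $\p \subseteq \q$ with $\p$ minimal.
By (2), $a = \amp(B_{\p}) \le \amp(B_{\q}) \le \cmd(B_{\q}) = a$, which gives the other direction.
Finally, (1) now reads $\dim(A_{\q}) - a \le -a + \dim(A_{\q}/\p A_{\q})$, so $A_{\q}$ is equidimensional.
\end{proof}

We abbreviate the condition in (3) to $\cmd \equiv a$.
By (1), it holds as soon as $\cmd \le a$ everywhere and $\cmd = a$ at the generic points.

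\begin{lem}\label{lem:flat}
Let $B \to B'$ be a flat local map of local DG-rings, and let $F$ be the closed fiber of $\mrm{H}^0(B) \to \mrm{H}^0(B')$.
Then $\cmd(B') = \cmd(B) + \cmd(F)$.
\end{lem}
\begin{proof}
Let $k,k'$ be the residue fields. Since $F \cong k\otimes^{\mrm{L}}_B B'$, flat base change and adjunction give
\[
\RHom_{B'}(k',B') \cong \RHom_F\bigl(k',\RHom_B(k,B)\otimes_k F\bigr).
\]
Hence $\depth(B') = \depth(B) + \depth(F)$. Krull dimension is additive as well.
\end{proof}

\begin{lem}\label{lem:generic}
Let $B$ be a DG-ring, let $A = \mrm{H}^0(B)$, and let $\p \in \Spec(A)$.
For all $\q$ in some nonempty open subset of $V(\p)$,
\[
\cmd(B_{\q}) = \cmd(B_{\p}) + \cmd((A/\p)_{\q}).
\]
\end{lem}
\begin{proof}
Let $K$ be the Koszul complex of $B$ on $n$ generators of $\p$.
Its cohomology is a finitely generated $A/\p$-module, which we may assume to be free after inverting an element outside $\p$.
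Then $\depth(K_{\q}) = \inf(K_{\p}) + \depth((A/\p)_{\q})$ for $\q \supseteq \p$.
Applying (\ref{eqn:kos}) at $\q$ and at $\p$, we find
\[
\depth(B_{\q}) = \depth(B_{\p}) + \depth((A/\p)_{\q}).
\]
After shrinking further, $\dim(A_{\q}) = \dim(A_{\p}) + \dim((A/\p)_{\q})$ by \cite[IV, 6.10.6]{EGA}.
\end{proof}

\begin{prop}\label{prop:open}
Let $X$ be a derived scheme with $X_{\cl}$ CM-quasi-excellent. For each $a$, the set $\{x \mid \cmd_X(x) \le a\}$ is open.
So is the set $\opn{CM}_a(X)$ of points whose local DG-ring is Cohen-Macaulay with constant amplitude $a$.
The sets $\opn{CM}_a(X)$ are disjoint, almost all of them are empty, and their union is dense.
\end{prop}
\begin{proof}
By Lemma \ref{lem:generic}, the function $\cmd_X$ is constant on a nonempty open subset of every irreducible closed set.
So it is constructible, and it is upper semicontinuous by Lemma \ref{lem:cmd}(1).
The set $\opn{CM}_a(X)$ is obtained from $\{\cmd_X \le a\}$ by removing the irreducible components whose generic defect is not $a$.
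Each generic point of $X$ lies in one of these sets.
\end{proof}

\section{Constructions with derived schemes}\label{sec:con}

We first explain how to carry a derived structure across a boundary divisor.
The lemma below gives no control on depth along the boundary. Its role is only to provide a starting point.

\begin{lem}\label{lem:extend}
Let $X$ be a derived scheme, let $Y$ be a scheme of finite type over $X$, and let $D \subseteq Y$ be an effective Cartier divisor.
Let $T$ be a derived scheme over $X$ with $T_{\cl} = Y\setminus D$ over $X$.
Then there is a derived scheme $\overline{T}$ over $X$ such that $\overline{T}_{\cl} = Y$, and whose restriction to $Y \setminus D$ is $T$.
One may arrange that:
\begin{enumerate}
\item $\OO_Y(D)$ and its canonical section extend to a line bundle $\LL$ on $\overline{T}$ and a section $g$, so that $\overline{T}_g = T$;
\item given line bundles on $Y$ and on $T$ which agree on $T_{\cl}$, both come from one line bundle on $\overline{T}$.
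\end{enumerate}
\end{lem}
\begin{proof}
Let $Z = X \times [\mathbb{A}^1/\mathbb{G}_m] \times B\mathbb{G}_m$, a smooth stack over $X$.
The data define compatible maps $Y \to Z$ and $T \to Z$, where on $T$ the map to the second factor is given by $(\OO_T,1)$.
We construct derived schemes $Y_n$ over $Z$ extending $T_{\le n}$, starting with $Y_0 = Y$.

Put $M = \mrm{H}^{-n-1}(\OO_T)$, and let $j:T_{\le n} \to Y_n$ be the inclusion, which is affine.
By adjunction, the class of $T_{\le n+1}$ is a map
\[
\mathbb{L}_{Y_n/Z} \to j_*M[n+2].
\]
The sheaf $j_*M$ is a filtered union of coherent subsheaves which restrict to $M$.
The complex $\mathbb{L}_{Y_n/Z}$ is bounded above with coherent cohomology,
so the map factors through $\overline{M}[n+2]$ for one such subsheaf $\overline{M}$.
This defines a square-zero extension $Y_{n+1}$ of $Y_n$ by $\overline{M}[n+1]$ over $Z$, which restricts to $T_{\le n+1}$.
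As $T$ is bounded, $\overline{T} = Y_n$ works for large $n$.
\end{proof}

\begin{rem}\label{rem:generic}
Suppose that $X$ is the spectrum of a Dedekind domain, and that $T_{\cl}$ is the generic fiber of $Y$.
The same proof, with $Z = X$, gives a derived structure on $Y$ with generic fiber $T$.
\end{rem}

\begin{lem}\label{lem:Cohen}
Let $B$ be a local simplicial commutative ring such that $\mrm{H}^0(B)$ is complete.
Then there are a regular local ring $Q$ and a map $Q \to B$ which is surjective on $\mrm{H}^0$.
\end{lem}
\begin{proof}
Choose a surjection $Q \to \mrm{H}^0(B)$, where $Q$ is a power series ring over a field of characteristic zero or over a Cohen ring.
The map $\mathbb{Z} \to Q$ is regular, so by Popescu's theorem $\mathbb{L}_{Q/\mathbb{Z}}$ is a flat module $\Omega$.
The obstructions to lifting the surjection through the truncations of $B$ lie in the groups $\opn{Ext}^{n+2}_Q(\Omega,\mrm{H}^{-n-1}(B))$.
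They vanish, since a finitely generated $Q$-module $N$ is Matlis reflexive, and hence
$\opn{Ext}^i_Q(\Omega,N) \cong \opn{Tor}_i^Q(\Omega,N^{\vee})^{\vee} = 0$ for $i>0$.
\end{proof}

We now define the modifications used in the proof.
Let $e$ and $x$ be sections of line bundles $\EE$ and $\MM$ on a derived scheme $W$.
On the bundle of lines in $\EE \oplus \MM$, with tautological subbundle $\EE'$, consider the image of $(e,x)$ in $(\EE\oplus\MM)/\EE'$.
Denote its derived zero locus by $\Bl(W;e,x)$.
There, $(e,x)$ factors through a section $e'$ of $\EE'$, so that $e$ and $x$ are multiples of $e'$.
The line bundle $\EE'^{-1}$ is ample over $W$.
Over $W_e$, the map $\Bl(W;e,x) \to W$ is an isomorphism, and $e'$ is invertible.

This construction commutes with base change, and it depends only on the rank two bundle with its section.
Suppose that $W$ is a scheme, that $e$ is a non-zero-divisor, and that $e,x$ is a regular sequence at each common zero.
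Then $\Bl(W;e,x)$ is the ordinary blow-up of the ideal $(e,x)$, and $e'$ defines the exceptional divisor.

\begin{dfn}\label{dfn:mod}
Let $x_1,\dots,x_s$ be sections of line bundles on a derived scheme $X$, and let $a \ge 0$.
Put $X_1 = X$ and $e_1 = x_1$. Inductively, put $X_{i+1} = \Bl(X_i;e_i,x_{i+1})$, with its tautological section $e_{i+1}$.
We define $\Bl^a(X;x_1,\dots,x_s)$ to be the closed derived subscheme of $X_s$
obtained from $(X_s)_{\le a}$ by dividing $\mrm{H}^{-a}(\OO_{X_s})$ by its $x_1$-power torsion.
\end{dfn}

For $a=0$, the last step is a quotient by an ideal.
For $a>0$, it is the push-out of the square-zero extension $(X_s)_{\le a}$ of $(X_s)_{\le a-1}$ along the quotient map of $\mrm{H}^{-a}$.

\begin{lem}\label{lem:mod}
Write $X' = \Bl^a(X;x_1,\dots,x_s)$.
\begin{enumerate}
\item The formation of $X'$ commutes with flat base change.
\item Assume that $X_{x_1}$ has amplitude at most $a$. Then the proper map $X' \to X$ is an isomorphism over $X_{x_1}$.
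If $\HH$ is ample on $X$, then some ample line bundle on $X'$ restricts to a positive power of $\HH$ over $X_{x_1}$.
\item Up to isomorphism over $X$, the derived scheme $X'$ is unchanged if multiples of $x_1$ are added to $x_2,\dots,x_s$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) and the first claim of (2) are immediate from the definition.
The relatively ample line bundle of each step is trivialized over $X_{x_1}$ by $e_i$, which gives the rest of (2).
For (3), note that $x_1$ is a multiple of $e_i$ on $X_i$.
So if $y_{i+1} - x_{i+1}$ is a multiple of $x_1$,
a unipotent automorphism of the rank two bundle carries $(e_i,x_{i+1})$ to $(e_i,y_{i+1})$.
By induction, the two towers are isomorphic, compatibly with the sections $e_i$.
\end{proof}

\section{Macaulayfication over a regular local ring}\label{sec:local}

The following theorem shows that the construction of Definition \ref{dfn:mod} does what we need, for a suitable choice of sections.

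\begin{thm}\label{thm:local}
Let $Q$ be a regular local ring, and let $X$ be a proper derived $Q$-scheme with an ample line bundle $\HH$.
Let $g$ be a section of a line bundle $\LL$ on $X$. Assume that:
\begin{enumerate}
\item $X_g$ is dense in $X$, and $\cmd \equiv a$ on $X_g$;
\item each connected component of $X$ meets $X_g$ in a connected set.
\end{enumerate}
Then there are $N \ge 1$ and sections $x_2,\dots,x_s$ of line bundles of the form $\HH^m \otimes \LL^{m'}$ such that
\[
X' = \Bl^a(X;g^N,x_2,\dots,x_s)
\]
satisfies $\cmd \equiv a$, and $X_g$ is dense in $X'$.
\end{thm}
\begin{proof}
\emph{Step 1: an ambient complete intersection.}
For large $n$, the line bundles $\HH^n$ and $\HH^n\otimes\LL$ are very ample on $X_{\cl}$.
By Serre vanishing for the sheaves $\mrm{H}^i(\OO_X)$, all their sections lift to $X$.
This gives a closed immersion of $X$ into a product of two projective spaces over $Q$, under which $\OO(-1,1)$ pulls back to $\LL$.
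Let $P$ be the total space of $\OO(-1,1)$, and let $t$ be its tautological section.
Then $g$ defines a closed immersion $X \to P$ under which $t$ pulls back to $g$.
The scheme $P$ is regular, $t$ is a non-zero-divisor, and $\OO(1,1)$ is ample on $P$.

Suppose first that $X$ is connected.
By Lemma \ref{lem:cmd}(3), the local rings of $X_{\cl}$ at points of $X_g$ are equidimensional.
So two irreducible components of $X$ which meet inside $X_g$ have the same codimension in $P$.
Since $X_g$ is connected and dense, all components have the same codimension $c$,
and $X \cap V(t)$ has codimension at least $c+1$.

Choose successively sections $h_1,\dots,h_c$ of powers of $\OO(1,1)$ which vanish on $X_{\cl}$,
such that $h_j$ does not vanish at any generic point of $V(h_1,\dots,h_{j-1})$ or of $V(t,h_1,\dots,h_{j-1})$.
This is possible by homogeneous prime avoidance:
these points have codimension $j-1$ and $j$ respectively, so they do not lie on $X$.
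Then $Y = V(h_1,\dots,h_c)$ is a complete intersection of codimension $c$, and $t$ is a non-zero-divisor on $Y$.

The open set $X_{h_j}$ is empty, so $\varinjlim_k \mrm{H}^0(X,\MM_j^k) = 0$,
where $\MM_j$ is the line bundle of $h_j$ and the transition maps are multiplication by $h_j$.
Hence, after replacing $h_j$ by a power, its pull-back to $X$ is null-homotopic.
A choice of null-homotopies gives a closed immersion $\iota:X \to Y$.

If $X$ is not connected, we do this for each connected component in its own copy of $P$, and take the disjoint union.
In all cases, $Y$ is a Gorenstein scheme of finite dimension with the ample line bundle $\OO(1,1)$,
and the underlying set of $X$ is a union of irreducible components of $Y$.
In particular, $\dim \OO_{X_{\cl},y} = \dim \OO_{Y,y}$ for $y \in X$.

\emph{Step 2: a syzygy module.}
Resolve $\iota_*\OO_X$ by a complex $F$ of vector bundles on $Y$ in non-positive degrees, and put
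\[
Z = \opn{Coker}(F^{-a-1} \to F^{-a}), \qquad M = Z \oplus \OO_Y.
\]
We claim that $M$ is maximal Cohen-Macaulay on $Y_t$.
At a point outside $X$, the complex $F$ is split exact, so $Z$ is free.
At a point $y \in X_g$, the cohomology of $F$ vanishes below degree $-a$, so $F_y$ is quasi-isomorphic to
\[
0 \to Z_y \to F_y^{-a+1} \to \dots \to F_y^0 \to 0.
\]
Let $d = \dim \OO_{Y,y}$. This complex has depth $d-a$,
and its subcomplex in degrees greater than $-a$ has depth at least $d-a+1$.
The quotient $Z_y[a]$ therefore has depth at least $d-a$. Thus $\depth(Z_y) \ge d$, as claimed.

\emph{Step 3: the choice of sections.}
We choose sections $x_1,x_2,\dots$ of line bundles on $Y$ such that $V(x_1,\dots,x_i)$ is empty or has pure codimension $i$.
Given $x_1,\dots,x_i$, put
\[
M_i = M/(x_1,\dots,x_i)M, \qquad \a_i = \prod_{j>i} \opn{Ann} \mathcal{E}xt^j_{\OO_Y}(M_i,\OO_Y).
\]
As $Y$ is Gorenstein of finite dimension, the product is finite, and $V(\a_i)$ has codimension greater than $i$.
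By Step 2, $V(\a_0) \subseteq V(t)$, so we may take $x_1 = t^N$ with values in $\a_0$.
For $i \ge 1$, take $x_{i+1}$ to be a section of $\a_i \otimes \OO(m,m)$, with $m$ large,
which does not vanish at any generic point of $V(x_1,\dots,x_i)$.
We stop at an index $s$ for which $V(x_1,\dots,x_s)$ is empty.

Let $y \in Y$, and let $r<s$ be the largest index such that $x_1,\dots,x_r$ vanish at $y$.
By local duality, for $i \le r$,
\[
(\a_i)_y = \prod_{l < \dim(M_{i,y})} \opn{Ann} \mrm{H}^l_{y}(M_{i,y}).
\]
Since $x_{r+1}$ is a unit at $y$, we have $(\a_r)_y = \OO_{Y,y}$, so $M_{r,y}$ is Cohen-Macaulay.
Thus $x_1,\dots,x_r$ satisfy the hypotheses of Theorem \ref{thm:Kaw} for $M_y$.

Let $\rho:Y' \to Y$ be the blow-up of $\prod_{i=1}^s(x_1,\dots,x_i)$, an ideal whose zero set is $V(t)$.
Let $Z'$ be the quotient of $\rho^*Z$ by its $t$-power torsion.
Theorem \ref{thm:Kaw} shows that $Z' \oplus \OO_{Y'}$ is Cohen-Macaulay.
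In other words, $Y'$ is Cohen-Macaulay, and
\begin{equation}\label{eqn:Zprime}
\depth(Z'_y) \ge \dim \OO_{Y',y} \quad \text{for all } y \in Y'.
\end{equation}

\emph{Step 4: the tower over $Y$.}
Let $(Y_i,e_i)$ be the tower of Definition \ref{dfn:mod} for $Y$ and $x_1,\dots,x_s$.
We prove the following by induction on $i$:
\begin{itemize}
\item[(a)] $Y_i$ is a Cohen-Macaulay scheme. It is the blow-up of $\prod_{j \le i}(x_1,\dots,x_j)$,
and $e_i$ is a non-zero-divisor generating $(x_1,\dots,x_i)\OO_{Y_i}$.
\item[(b)] If $y' \in Y_i$ lies over $y \in Y$ and $\tau = \opn{trdeg}_{k(y)} k(y')$,
then $\tau \le i-1$ and $\dim \OO_{Y_i,y'} = \dim \OO_{Y,y} - \tau$.
\item[(c)] The preimage of $X$ in $Y_i$ is a union of irreducible components of $Y_i$.
\end{itemize}
For $i=1$ these hold by Step 1. Assume them for $i$.
A common zero $y'$ of $e_i$ and $x_{i+1}$ lies over $V(x_1,\dots,x_{i+1})$, so by (b),
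\[
\dim \OO_{Y_i,y'} \ge (i+1)-(i-1) = 2.
\]
As $Y_i$ is Cohen-Macaulay, $e_i,x_{i+1}$ is a regular sequence at $y'$.
So $Y_{i+1}$ is the ordinary blow-up of $(e_i,x_{i+1})$,
and it is an effective Cartier divisor in a $\mathbb{P}^1$-bundle $\mathbb{P}$ over $Y_i$.
This gives (a) and (b) for $i+1$.

For (c), the preimage of $X$ in $\mathbb{P}$ is a union of components of $\mathbb{P}$.
Let $\Gamma$ be one of them, and let $\eta$ be a generic point of $\Gamma \cap Y_{i+1}$.
By the principal ideal theorem, $\dim \OO_{\Gamma,\eta} \le 1$.
The Cohen-Macaulay ring $\OO_{\mathbb{P},\eta}$ is equidimensional, so it also has dimension at most $1$.
Hence $\eta$ is a generic point of $Y_{i+1}$, proving (c).

In particular, $Y_s = Y'$.

\emph{Step 5: conclusion.}
Pull the sections $x_i$ back to $X$. They have the form stated in the theorem, with $x_1 = g^N$.
By Step 4 and base change, the tower over $X$ ends with $X_s = X\times_Y Y'$.
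By (c), the underlying set of $X_s$ is a union of components of $Y'$.
Since $t$ is a non-zero-divisor on $Y'$, it follows that $X_g$ is dense in $X_s$.
The closed subscheme $X'$ of $X_s$ contains $X_g$, so it has the same underlying set.
Therefore $X_g$ is dense in $X'$, and $\dim \OO_{X'_{\cl},y} = \dim \OO_{Y',y}$ for $y \in X'$.

As a complex on $Y'$, the structure sheaf of $X_s$ is $\rho^*F$. Its truncation $\tau^{\ge -a}$ is
\[
0 \to \rho^*Z \to \rho^*F^{-a+1} \to \dots \to \rho^*F^0 \to 0.
\]
The vector bundles here have no $t$-torsion. So the $t$-power torsion of $\mrm{H}^{-a}$ is exactly that of $\rho^*Z$.
Consequently, $\OO_{X'}$ is represented by
\[
0 \to Z' \to \rho^*F^{-a+1} \to \dots \to \rho^*F^0 \to 0.
\]
By (\ref{eqn:Zprime}), this complex has depth at least $\dim \OO_{Y',y} - a$ at every $y$.
Thus $\cmd_{X'} \le a$. The generic points of $X'$ lie in $X_g$, where the defect is $a$, so $\cmd_{X'} \equiv a$.
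\end{proof}

\section{Macaulayfication of noetherian derived schemes}\label{sec:global}

We now remove the assumption on the base, working with one value of the amplitude at a time.

\begin{thm}\label{thm:main}
Let $X$ be a derived scheme with $X_{\cl}$ CM-quasi-excellent, and let $U \subseteq \opn{CM}_a(X)$ be open.
Then there is a projective morphism $\pi:X' \to X$ such that $X'$ is Cohen-Macaulay with constant amplitude $a$,
the map $\pi$ is an isomorphism over $U$, and $\pi^{-1}(U)$ is dense in $X'$.
\end{thm}
\begin{proof}
Consider the open sets $V \supseteq U$ for which the theorem holds with $V$ in place of $X$.
The set $U$ is one of them. Let $V$ be a maximal one,
with modification $T \to V$ and relatively ample line bundle $\HH$ on $T$.
Suppose that $V \ne X$, and let $\xi$ be a generic point of $X \setminus V$.
Put $B = \OO_{X,\xi}$ and $(A,\m) = \mrm{H}^0(B)$.
The preimage of $V$ in $\Spec(A)$ is the punctured spectrum.
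We will extend $T$ over a neighborhood of $\xi$, contradicting the maximality of $V$.

\emph{Step 1: a compactification.}
After replacing $\HH$ by a power, $T_{\cl}$ is a schematically dense open subscheme of a projective $X_{\cl}$-scheme $Y$,
and $\HH|_{T_{\cl}}$ extends to a relatively ample line bundle on $Y$.
Since $T \to V$ is proper, $T_{\cl}$ is the full preimage of $V$ in $Y$.

Let $\widehat{Y}$ be the base change of $Y$ to $\widehat{A}$.
Let $T_1,\dots,T_r$ be the connected components of the complement of its closed fiber,
and let $I_1,\dots,I_r$ be the ideals of their schematic closures.
The ideal $\prod_{\alpha<\beta}(I_{\alpha}+I_{\beta})$ contains a power of $\m$, so it comes from $Y\times\Spec(A)$.
Extend it to a coherent ideal on $Y$ whose zero set lies over the closure of $\xi$,
and multiply it by the ideal of the reduced closed subscheme $X_{\cl}\setminus V$.
Replace $Y$ by the blow-up of the resulting ideal, and $\HH$ by a suitable power.

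Now $T_{\cl}$ is the complement of an effective Cartier divisor in $Y$,
and $\HH|_{T_{\cl}}$ still extends to a relatively ample line bundle.
Moreover, the closures of the $T_{\alpha}$ in $\widehat{Y}$ are disjoint.
Indeed, the pull-back of $I_{\alpha}+I_{\beta}$ is invertible, so near any point it is generated by an element of, say, $I_{\alpha}$.
This element vanishes on $T_{\alpha}$ and is invertible off the closed fiber, so $T_{\alpha}$ misses a neighborhood of the point.

By Lemma \ref{lem:extend}, there is a proper derived $X$-scheme $\overline{T}$ with $\overline{T}_{\cl} = Y$,
together with a relatively ample line bundle extending $\HH$, which we also call $\HH$,
and a section $g$ of a line bundle $\LL$ such that $\overline{T}_g = T$.

\emph{Step 2: the complete case.}
Let $\widehat{T} = \overline{T}\times_X \Spec(\widehat{B})$.
By Lemma \ref{lem:Cohen}, it is proper over a regular local ring.
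The map $\widehat{T} \to \overline{T}$ is flat.
Its fibers are obtained from formal fibers of $A$ by finitely generated field extensions,
so they are Cohen-Macaulay \cite[IV, 6.7.1]{EGA}.
By Lemma \ref{lem:flat}, $\cmd \equiv a$ on $\widehat{T}_g$.
This open set is dense, being the complement of a Cartier divisor in $\widehat{Y}$,
and by Step 1 it meets each connected component of $\widehat{T}$ in a connected set.
Theorem \ref{thm:local} gives sections $x_1 = g^N,x_2,\dots,x_s$ on $\widehat{T}$ such that
\[
\widehat{T}' = \Bl^a(\widehat{T};x_1,\dots,x_s)
\]
has $\cmd \equiv a$, and $\widehat{T}_g$ is dense in it.

\emph{Step 3: descent of the sections.}
For $i \ge 2$, the line bundle $\MM$ of $x_i$ is defined on $\overline{T}$.
The cone $C$ of $x_1:\MM\otimes\LL^{-N} \to \MM$ on $\widehat{T}$ has bounded coherent cohomology supported on the closed fiber.
So $\mrm{H}^0(\widehat{T},C)$ has finite length,
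and for large $k$ every element of $\m^k\mrm{H}^0(\widehat{T},\MM)$ is a multiple of $x_1$.
By flat base change, $\mrm{H}^0(\widehat{T},\MM)$ is the completion of the finitely generated $A$-module
$\mrm{H}^0(\overline{T}\times_X\Spec(B),\MM)$.
Hence there is a section $y_i$ of $\MM$ on $\overline{T}\times_X\Spec(B)$ such that $y_i - x_i$ is a multiple of $x_1$ on $\widehat{T}$.

Choose an affine open neighborhood $W$ of $\xi$ over which all the $y_i$ are defined, and put
\[
T' = \Bl^a(\overline{T}|_W;g^N,y_2,\dots,y_s).
\]
By Lemma \ref{lem:mod}(1) and (3), $T'\times_W\Spec(\widehat{B}) \cong \widehat{T}'$.

\emph{Step 4: spreading out and gluing.}
The map $\widehat{T}' \to T'\times_W\Spec(B)$ is faithfully flat with Cohen-Macaulay fibers.
So every point of $T'$ lying over $\Spec(B)$ has defect $a$,
and $g$ is invertible at every generic point of $T'$ lying over $\Spec(B)$.

Let $\Sigma \subseteq T'$ be the union of the set $\{\cmd_{T'} > a\}$ and of the irreducible components on which $g$ vanishes.
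It is closed by Proposition \ref{prop:open}.
Its image in $W$ is closed by properness, and does not contain $\xi$.
After shrinking $W$, we may assume that $\Sigma$ is empty.
Then $T'_g$ is dense in $T'$, and $\cmd_{T'} \le a$.

By Lemma \ref{lem:mod}(2), $T'$ agrees with $T$ over $V\cap W$,
and it has an ample line bundle which restricts there to a power of $\HH$.
In particular, the generic points of $T'$ lie over $U$, and $\cmd_{T'} \equiv a$.
Gluing $T$ and $T'$, together with their line bundles, proves the theorem for $V \cup W$.
This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cthm:main}]
By Proposition \ref{prop:open}, $U$ is dense, and it is the disjoint union of finitely many open sets $\opn{CM}_a(X)$.
Let $X'_a \to X$ be the morphism given by Theorem \ref{thm:main} for $\opn{CM}_a(X)$.
Its image lies in the closure of $\opn{CM}_a(X)$, so it misses $\opn{CM}_b(X)$ for $b \ne a$.
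Thus $X' = \bigsqcup_a X'_a$ has the required properties.
\end{proof}

\begin{rem}\label{rem:limits}
The hypothesis on $X_{\cl}$ is already needed for ordinary schemes:
if every integral closed subscheme of a noetherian scheme has a Macaulayfication, then the scheme is CM-quasi-excellent \cite{Ce}.

Constant amplitude enters our proof in two places.
It lets us realize $X$ as a union of components of the complete intersection $Y$ in Theorem \ref{thm:local},
and it fixes the degree in which we truncate.
The modification of Theorem \ref{cthm:main} separates components of different generic amplitudes, even where $X$ is Cohen-Macaulay.
We leave open whether a Macaulayfication can be chosen to be an isomorphism over an arbitrary Cohen-Macaulay open set.
\end{rem}

\section{Applications}\label{sec:app}

We begin with compactifications, allowing the base to be derived. The next statement contains Corollary \ref{ccor:comp}(1).

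\begin{cor}\label{cor:comp}
Let $S$ be a derived scheme with $S_{\cl}$ CM-quasi-excellent, and let $U \to S$ be separated and of finite type.
Assume that $U$ is Cohen-Macaulay with constant amplitude $a$.
Then $U$ is a dense open subscheme of a proper derived $S$-scheme which is Cohen-Macaulay with constant amplitude $a$.
\end{cor}
\begin{proof}
Take a Nagata compactification of $U_{\cl}$ over $S_{\cl}$, and blow up its boundary.
Lemma \ref{lem:extend} gives a proper derived $S$-scheme $X$ which contains $U$ as an open subscheme.
Now apply Theorem \ref{thm:main} to $U \subseteq \opn{CM}_a(X)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ccor:comp}(2)]
Spreading out, Nagata compactification and schematic closure give a proper flat $R$-scheme with generic fiber $U_{\cl}$.
By Remark \ref{rem:generic}, it underlies a derived $R$-scheme $X$ with generic fiber $U$.
Dedekind domains are CM-quasi-excellent \cite[Example 1.3]{Ce}, so $\opn{CM}_a(X)$ is open, and it contains $U$.
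Apply Theorem \ref{thm:main} to this open set.
The resulting $X'$ is proper over $R$, has $\cmd \equiv a$, and has $U$ as a dense generic fiber.

Let $y \in X'$ lie over a nonzero prime of $R$ with uniformizer $\varpi$.
The local DG-ring of the homotopy fiber at $y$ is $K(\OO_{X',y};\varpi)$.
Passing to it lowers the depth by one, by (\ref{eqn:kos}).
It also lowers the dimension by one, because $\varpi$ lies in no minimal prime.
So the homotopy fiber has $\cmd \equiv a$, and Lemma \ref{lem:cmd}(3) finishes the proof.
\end{proof}

The proof of Theorem \ref{cthm:rings} uses Section \ref{sec:defect} and another result of Kawasaki \cite[Theorem 1.3]{Ka2}:
a noetherian ring is a quotient of a Cohen-Macaulay ring if and only if
it is CM-quasi-excellent, is universally catenary, and has a codimension function.
A related characterization of these rings, in terms of $t$-structures, is given by Hrbek and Martini \cite{HM}.

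\begin{proof}[Proof of Theorem \ref{cthm:rings}]
Let $A = C/(a_1,\dots,a_n)$ be locally equidimensional, with $C$ Cohen-Macaulay.
As in \cite{ShK}, we use the Koszul complex $B = K(C;a_1,\dots,a_n)$.
On each connected component of $\Spec(A)$, all irreducible components have the same codimension $c$ in $\Spec(C)$,
and by (\ref{eqn:kos}) the defect of $B$ there is $n-c$.
Appending a zero to the sequence raises the defect by one.
Doing so separately on the finitely many connected components, and taking the product,
we get a DG-ring with constant defect whose $\mrm{H}^0$ is $A$.

Conversely, let $B$ have $\cmd \equiv a$, and let $A = \mrm{H}^0(B)$.
Fix a prime $\p$, and let $\widehat{B}$ be the derived completion of $B_{\p}$.
By Lemma \ref{lem:flat}, $\widehat{B}$ has defect $a$ at its maximal ideal and at its minimal primes,
since the relevant fibers are artinian.
Hence $\cmd \equiv a$ for $\widehat{B}$.
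A second application of Lemma \ref{lem:flat} shows that the formal fibers of $A_{\p}$ are Cohen-Macaulay.
By Lemma \ref{lem:cmd}(3), the completion of $A_{\p}$ is equidimensional.
As this holds for all $\p$, Ratliff's theorem (see \cite[\S 2.2]{Ce}) shows that $A$ is universally catenary and locally equidimensional.
In particular, the height is a codimension function.
Finally, Lemma \ref{lem:generic} shows that each $\Spec(A/\p)$ has a nonempty Cohen-Macaulay open subset.
By Kawasaki's criterion, $A$ is a quotient of a Cohen-Macaulay ring.
\end{proof}

\end{document}
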